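# Hysteresis Law and Phase-Locked Chaos in the Globally Coupled Model of Charge-Density Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the globally coupled Fukuyama-Lee-Rice model on a finite lattice under ac+dc drive. At large global coupling, for stiff samples or narrow high-frequency steps, we derive asymptotic bounds on the hysteresis at each edge of a harmonic step. The bounds coincide for an explicit class of samples. The resulting law has no free parameters, accounts for the asymmetry between the edges, and fixes the constants in a scaling form proposed from simulations. Subharmonic steps shrink at least as fast as the inverse coupling. For almost every realization of the disorder we also prove two effects that were seen in experiments but not in simulations: mode-locking hysteresis without dc switching, and period doubling and chaos on a mode-locked step.

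PACS numbers: 72.15.Nj, 05.45.-a

A sliding charge-density wave (CDW) can lock to an ac field, so that its mean current is constant over a range of dc fields. Experiments show that the edges of these steps can be hysteretic. Higgins *et al.* [1] found loops that favor the right edge, in samples whose dc depinning shows no hysteresis, or "switching." In switching samples the steps show period doubling and chaos [2].

The Fukuyama-Lee-Rice (FLR) model [3] obeys a no-passing rule [4], which forbids hysteresis. Screening by normal carriers adds a global velocity coupling that breaks this rule [5]. Montakhab, Carlson and Levy (MCL) [6] simulated the coupled model and found asymmetric hysteresis on the steps, together with a loss of subharmonic steps at large coupling. They described the size of the loops by the empirical form $S\sim|F^{edge}+\alpha F^{center}|^\lambda$, where $F$ is the mean pinning force. They also reported two disagreements with experiment. Hysteretic steps appeared only in switching samples, and no chaos appeared at all.

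The later analytic work known to us on such velocity couplings concerns dc drive [7]. For ac drive there is a detailed theory of the rigid, single-phase limit [8,9], including its low-frequency behavior [10]. That limit has neither hysteresis nor chaos.

In this paper we derive a law for $S$ (Theorem 1). We then show that the model does have hysteretic steps in non-switching samples, and does have chaos (Theorems 2 and 3). The results hold in any dimension and are asymptotic at a fixed number of sites.

After rescaling phase and time by $2\pi$, the model is

$$(1+\gamma)\dot\theta_i=-K(L\theta)_i-\sin(\theta_i+\beta_i)+h(t)+\gamma\langle\dot\theta\rangle,\qquad h=E-E_{ac}\cos\omega t. \tag{1}$$

In the notation of MCL, $\gamma=\gamma_1$, $K=k/2\pi$ and $E=E_{dc}$. The operator $-L$ is the Laplacian of a connected lattice with $N\ge2$ sites. A *sample* is a lattice with a choice of phases $\beta_i$, and constants may depend on the sample.

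Brackets denote site averages, with $\langle x,y\rangle=\langle xy\rangle$ and $|x|^2=\langle x,x\rangle$. The distinct nonzero eigenvalues of $L$ are $\lambda_1<\lambda_2<\cdots$, with projections $P_j$, and $P=\sum_jP_j$. We write $T=2\pi/\omega$ and $x_+=\max(x,0)$. The current $\bar J$ is the time average of $\langle\dot\theta\rangle$, and $F=\bar J-E$.

Let $X=\langle\theta\rangle$, $u=P\theta$ and $\epsilon=1/(1+\gamma)$. Define $R(u)e^{i\Psi(u)}=\langle e^{i(u+\beta)}\rangle$ and $\Theta=X+\Psi$. Then Eq. (1) becomes

$$\dot X=h-R\sin\Theta,\qquad \dot u=\epsilon\,[-KLu+\cos\Theta\,\nabla R-R\sin\Theta\,\nabla\Psi]. \tag{2}$$

The last two terms in the bracket sum to $-P\sin(X+u+\beta)$, which has norm at most 1. Every solution therefore enters the ball $|u|\le2/K\lambda_1$ and stays there.

Shift all phases so that $\Psi(0)=0$, and put $R_0=R(0)$, $s=\sin\beta$ and $c=P\cos\beta$. We assume $R_0>0$ and $s\ne0$, which holds almost surely. Then $\nabla R(0)=-s$ and $\nabla\Psi(0)=c/R_0$. The disorder enters the hysteresis law through

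$$A=\frac{\langle s,L^{-1}s\rangle}{R_0}>0,\qquad B(p)=\frac{\langle s,(p+L)^{-1}c\rangle}{R_0},\qquad B=B(0). \tag{3}$$

Call a sample *regular* if no two of the numbers $\langle s,P_jc\rangle$ have opposite signs. All rings with $N\le3$ are regular. So is an open set of samples on every larger ring, because $s$ and $c$ are parallel, with components in every eigenspace, when all phases but one coincide.

Freezing $u$ gives the rigid model

$$\dot\Theta=h-R\sin\Theta. \tag{4}$$

Its solutions are $e^{i\Theta}=\xi_1/\xi_2$, where $2\dot\xi=\begin{pmatrix}ih&R\\R&-ih\end{pmatrix}\xi$. The flow thus acts by Möbius maps, and its mean velocity $v(E,R)$ locks only at multiples of $\omega$ [8].

Near an edge $E_c(R)$ of step $n$, write the trace of the monodromy matrix as $2(-1)^n\cosh(T\sqrt D/2)$. This defines an analytic function $D(E,R)$. On the step $D=\Lambda^2$, where $\Lambda$ is the average of $R\cos\Theta$ on a locked solution and $e^{-\Lambda T}$ is its multiplier. Off the step $D=-\delta^2$, where $\delta=v-n\omega$.

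Set $\sigma=+1$ at a right edge and $\sigma=-1$ at a left edge. We consider edges where, at $R=R_0$, both $D_E$ and $E_c'=dE_c/dR=-D_R/D_E$ are nonzero. Then $\operatorname{sgn}D_E=-\sigma$. Let $\vartheta=\operatorname{sgn}E_c'$.

In the limit $\gamma\to\infty$, define $S$ as the length of the set of fields near the edge at which a linearly stable $T$-periodic locked state coexists with steady sliding. Sliding is *steady* if, for an open set of initial conditions, $u(t)$ stays within $o(1)$ of a constant and $\bar J$ tends to a value other than $n\omega$.

**Theorem 1.** *Fix the drive amplitude and frequency. For a regular sample, as $K\to\infty$,*

$$S=\frac{|D_E|}{4K^2}\Big[(\sigma AE_c')_+^2+(BE_c')_+^2+o(1)\Big]. \tag{5}$$

*For any sample the right side is an upper bound. A lower bound follows on replacing $(BE_c')_+^2$ by $4x_*(\vartheta B-x_*)E_c'^2$, where $2x_*$ is the largest real value of $\vartheta B(iy)$ for $y\in\mathbb R\cup\{\infty\}$.*

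*Proof.* (i) *Averaging.* Put $f=E-v$, set $\Lambda=0$ off the steps, and define

$$V(u)=-KLu+\Lambda\,\nabla R/R-f\,\nabla\Psi. \tag{6}$$

Off the steps, Floquet theory gives a smooth change of angle $\Phi(\Theta,t,R)$ that turns Eq. (4) into uniform rotation. Thus $\Phi-\Theta$ is periodic in $\Theta$ and $t$, and $\mathcal L\Phi=v$, where $\mathcal L=\partial_t+(h-R\sin\Theta)\partial_\Theta$. It follows that

$$\mathcal L\ln\Phi_\Theta=R\cos\Theta,\qquad \mathcal L\Big(\Phi-\Theta-\frac{E_{ac}}{\omega}\sin\omega t\Big)=R\sin\Theta-f.$$

The oscillating terms of Eq. (2) are therefore exact derivatives along the rigid flow, even at subharmonic resonances. A change of variable $\bar u=u+O(\epsilon)$ removes them:

$$\dot{\bar u}=\epsilon V(\bar u)+O(\epsilon^2),\qquad \dot\Phi=v(E,R(\bar u))+O(\epsilon). \tag{7}$$

Steady sliding thus requires $V=0$. Conversely, at a linearly stable zero of $V$, a quadratic Lyapunov function traps nearby solutions within $O(\epsilon)$ for all later times.

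On the step, take a linearly stable zero of $V$ with $\Lambda>0$. The implicit function theorem, applied to the period map, gives a locked state with multipliers $e^{-\Lambda T}+O(\epsilon)$ and $1+\epsilon T\operatorname{spec}V'+o(\epsilon)$. This state is stable.

Conversely, a limit of stable locked states has constant $u$ and solves Eq. (4). Averaging $\dot u/\epsilon$ over a period gives $V=0$. The product of the multipliers tends to $e^{-\Lambda T}$, so $\Lambda\ge0$.

(ii) *Branches.* Treat $\Lambda$ and $f$ as bounded parameters. For large $K$ the equation $V=0$ has one small solution, and on it

$$R=\hat R(\Lambda,f)=R_0+(A\Lambda+Bf)/K+O(K^{-2}).$$

The same error bound holds for derivatives. It remains to solve

$$\Lambda^2-\delta^2=D\big(E,\hat R(\Lambda,E-n\omega-\delta)\big),$$

with $\delta=0$ for locked states and $\Lambda=0$ for sliding states.

Let $E_0=E_c+O(1/K)$ be the solution with $\Lambda=\delta=0$. Put $m=-K^2D_E(E-E_0)/D_R^2$, which increases outward from the step. Write $\Lambda$, or $\sigma\delta$, as $|D_R|x/K$ with $x\ge0$. Taylor expansion gives, as $K\to\infty$,

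$$m=\sigma\vartheta Ax-x^2\quad\text{(locked)},\qquad m=x^2-\vartheta Bx\quad\text{(sliding)}.$$

For large $x$ the quadratic terms dominate, so coexistence is confined to bounded $x$. It requires $-(\vartheta B)_+^2/4\le m\le(\sigma\vartheta A)_+^2/4$. This is the upper bound.

(iii) *Stability.* Use $\partial_R\Lambda=D_R/2\Lambda$ on the step and $\partial_Rf=D_R/2\delta$ off it. On the two branches $V'/K$ tends respectively to

$$-L+\frac{\sigma\vartheta}{2xR_0}\,s\,\langle s,\cdot\rangle,\qquad -L+\frac{\vartheta}{2xR_0}\,c\,\langle s,\cdot\rangle .$$

The first operator is symmetric, and it is negative when $2x>\sigma\vartheta A$. Stable locked states therefore exist for every $m<(\sigma\vartheta A)_+^2/4$.

The second operator is stable for large $x$. It has an eigenvalue $iy$ only if $2x=\vartheta B(iy)$, so it stays stable for $x>x_*$. Steady sliding therefore exists for $m>x_*^2-\vartheta Bx_*$, which gives the lower bound.

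For a regular sample, $B(iy)$ either vanishes identically or is real only at $y=0$ and $y=\infty$. Then $2x_*=(\vartheta B)_+$ and the bounds agree. ∎

Equation (5) explains the asymmetry. Locking deforms the CDW so as to increase $R$, and this extends a step only if its edge moves outward as $R$ grows. The rigid edges depend analytically on the parameters [9]. For $n\ge1$ and small $E_{ac}$, both are close to $(R^2+n^2\omega^2)^{1/2}$, so $E_c'>0$ at both. The $A$ term then acts only on the right edge, and if $B\le0$ both terms vanish on the left.

On the 0/1 step the rigid edges are mirror images. The $A$ term is the same on both sides, and only the $B$ term breaks the symmetry. MCL noticed that the symmetry of this step is not exact.

At high frequency the law can be written in terms of pinning forces. Remove the phase $n\omega t-(E_{ac}/\omega)\sin\omega t$ from the linear system for $\xi$ and average to second order. The resulting constant matrix has analytic errors $O(\omega^{-2})$ in its entries, and gives

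$$D\simeq R^2J_n^2-(E-n\omega-d_nR^2)^2,\qquad d_n=\frac1{2\omega}\sum_{l\ne0}\frac{J_{l-n}^2}{l}.$$

The Bessel functions have argument $E_{ac}/\omega$. To this order the step width is $W=2R_0|J_n|=|D_E|$. Also $F^{center}=-d_nR_0^2$ and $F^{edge}=F^{center}-\sigma R_0|J_n|$. Hence $R_0E_c'=-F^{adj}$, where $F^{adj}=F^{edge}+F^{center}$, and

$$S\simeq\frac{W}{4K^2R_0^2}\Big[(-\sigma AF^{adj})_+^2+(-BF^{adj})_+^2\Big]. \tag{8}$$

This derives the adjusted force of MCL, with $\alpha=1$. On centered steps $W=2|F^{edge}|$, so $\lambda=3$. On shifted steps $S$ depends on $W$ and on the sign of $F^{adj}$, so a single power law cannot describe it.

Stiffness is not needed on a narrow step. Take $n=1$, fix $E_{ac}\ne0,2R_0$, and let $\omega\to\infty$. Then $\omega^2D\to R^2E_{ac}^2/4-(e-R^2/2)^2$, where $e=\omega(E-\omega)$. Multiply $\Lambda$, $\delta$, $f$ and $K$ by $\omega$. Parts (ii) and (iii) then apply unchanged to the states with small $u$, with $\omega K$ as the large parameter. For these states in a regular sample, and for *every* $K>0$,

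$$S=\frac{R_0E_{ac}}{4K^2\omega^3}\Big\{A^2\big(\tfrac12E_{ac}+\sigma R_0\big)_+^2+\big[B(R_0+\tfrac12\sigma E_{ac})\big]_+^2+o(1)\Big\}. \tag{9}$$

The $A$ term appears on the left edge at $E_{ac}=2R_0$.

Equation (7) also controls the subharmonic steps. Take $K$ large and a compact interval of $E$ lying between two rigid steps. There $V'=-KL+O(1)$, so every solution comes within $O(\epsilon)$ of a single zero $u_*(E)$ of $V$. Thus $\bar J=v(E,R(u_*))+O(1/\gamma)$.

Differentiating $\mathcal L\Phi=v$ shows that $\partial_Ev$ is the time average of $\Phi_\Theta>0$. Since $du_*/dE=O(1/K)$, the limiting current has positive slope. Every $p/q$ step in the interval therefore has width $O(1/\gamma)$, uniformly in $q$.

We now turn to the disagreements with experiment. We first need a criterion for a sample not to switch. With $w=Ku$, $\eta=1/K$ and $\kappa=K/(1+\gamma)$, the model reads

$$\dot X=h-\langle\sin(X+\beta+\eta w)\rangle,\qquad \dot w=-\kappa\,[Lw+P\sin(X+\beta+\eta w)], \tag{10}$$

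and we may assume $|w|\le2/\lambda_1$.

**Theorem 2.** *There is $c_0>0$ with the following property. If $E_{ac}=0$, $K\ge1/c_0$ and $1+\gamma\le c_0K^{4/3}$, then at every $E$ any two solutions stay a bounded distance apart. The dc I-V curve is therefore single-valued.*

*Proof.* If $|E|\le R_0-\eta^{2/3}$, then $\dot X$ has opposite signs at $X=\pm\pi/2$, so all solutions are bounded. Reversing the signs of $\theta$, $\beta$ and $E$ if necessary, we may assume $E>R_0-\eta^{2/3}$. Define

$$Q(X)=\max(E,R_0)-R_0\sin X+\eta^{2/3},\qquad \chi=\int_0^X\frac{dX'}{Q(X')}.$$

Then $\dot\chi=1+r/Q$, where $r(X,w)=O(\eta^{2/3})$ has first derivatives $O(\eta)$. Uniformly in $E$, we have $|Q'|/Q=O(\eta^{-1/3})$ and $Q_{\max}/Q_{\min}=O(\eta^{-2/3})$. The difference of two solutions therefore obeys

$$\Big|\frac{d\Delta\chi}{dt}\Big|\le O(\eta^{1/3})|\Delta\chi|+O(\eta)\frac{|\Delta w|}{Q_{\min}},$$

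$$\frac{d|\Delta w|}{dt}\le-\kappa(\lambda_1-\eta)|\Delta w|+\kappa Q_{\max}|\Delta\chi|.$$

Consider the cone $|\Delta w|\le4Q_{\max}\Delta\chi/\lambda_1$. On its boundary, $\ln|\Delta w|$ falls at a rate of at least $\kappa\lambda_1/2$, while $\ln\Delta\chi$ changes at a rate $O(\eta^{1/3})$. Since $\kappa\ge\eta^{1/3}/c_0$, the cone is invariant for small $c_0$. This is a modified no-passing rule.

In the order defined by the cone, any solution starts between two translates of any other by multiples of $2\pi$ in $X$. It remains between them. ∎

A slow ac field destroys this order.

**Theorem 3.** *Fix a sample, an integer $l\ge1$, and fields with $0<\bar E-E_{ac}<R_0<\bar E+E_{ac}$. For every sufficiently small $\omega$, each of the following occurs for suitable $K$ and $\gamma$, at dc fields that tend to $\bar E$ as $\omega\to0$.*

*(a) Stable locked states of two adjacent harmonic steps coexist on an interval of $E$.*

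*(b) Stable states of periods $T,2T,\dots,2^lT$ occur at successively larger $E$. Beyond them, for a set of $E$ of positive measure, there is a chaotic attractor, carrying a Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent. All these states have exactly the same harmonic current.*

*In both cases $\ln K$ is of order $1/\omega$ and $\gamma=O(K\ln K)$. By Theorem 2, the sample does not switch.*

At low frequency the rigid steps are separated by exponentially narrow gaps, where orbits follow an unstable equilibrium for a long time [10]. We compute the period map of the full model in such a gap. Let $H$ be the unit step function, and write $R$ for $R_0$ from now on.

**Lemma.** *Fix $\tau,\Gamma>0$. One can choose $K$ and $\gamma$ of the sizes stated in Theorem 3, an integer $n$, an increasing affine function $\mu(E)$, and coordinates $z\in\mathbb R$, $y\in P\mathbb R^N$, such that as $T\to\infty$ the period map tends to*

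$$z'=\mu-\frac1z+\Gamma\langle\ell,y\rangle,\qquad y'=e^{-\tau L}y-s\ln|z'|+\pi cH(z'). \tag{11}$$

*The convergence is $C^3$ on compact sets of $(z,y,\mu)$ on which $z,z'\neq0$. The phase advances by $n+H(z')$ turns per period. Here $\ell=\int e^{-\tau Lx}s\,d\nu(x)$, where $x=t/T$ and $\nu$ is the probability measure with density proportional to $(h^2-R^2)^{-1/2}$ on $\{h>R\}$, taken at $E=\bar E$.*

*Proof.* We match two halves of an orbit, as in Lin's method [11].

(i) *Reference orbit.* Let $\Theta_s=\arcsin(h(0)/R)$ and $\Theta_u=\pi-\Theta_s$. Let $X_c$ solve Eq. (4) with $X_c(0)=\Theta_s$.

Compare with constant fields on time intervals of length $\sqrt T$. This shows that $2X_c(T/2)/T$ tends to the period average of $(h^2-R^2)_+^{1/2}$, which increases strictly with $E$. Hence there are integers $n$ and fields $E_n\to\bar E$ for which $X_c(T/2)=(n+\frac12)\pi$. Below, $h$, $\Theta_s$ and $X_c$ refer to $E_n$.

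Reflection symmetry gives $X_c(T-t)=(2n+1)\pi-X_c(t)$. Thus $X_c(T)=2\pi n+\Theta_u$, and the function $M(t)=\exp\int_0^tR\cos X_c\,dt'$ is symmetric about $T/2$. Uniformly for $t\le T/2$,

$$\ln M(t)=\int_0^t(R^2-h^2)_+^{1/2}\,dt'+o(T). \tag{12}$$

To prove this, fix a small $d>0$. While $h\le R-d$, the orbit follows the stable equilibrium to within $O(\omega)$. After that, the function $Q=h+2d-R\sin X_c$ is at least $d+R(1-\sin X_c)$, and

$$\frac{d\ln Q}{dt}=-R\cos X_c+O\big(\omega/d+\sqrt d\big).$$

Integrating and then letting $d\to0$ gives Eq. (12).

Consequently $M_*=M(T/2)$ grows exponentially with $T$. For $t'\le t\le T/2$ we have $M(t')/M(t)\le e^{o(T)}$. We also have $M(t)\ge e^{at}$ for some $a>0$, since $R\cos X_c$ has a positive lower bound on an initial fraction of the period. Choose

$$\mathcal M=\int_0^T\frac Mh\,dt,\qquad 1+\gamma=\frac{\mathcal M}{\Gamma\cos\Theta_s},\qquad K=\frac{\tau(1+\gamma)}T.$$

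These have the stated sizes, with $\kappa=\tau/T$ and $\eta=e^{o(T)}/M_*$.

(ii) *Neighboring rigid orbits.* Define

$$z=\frac{\sin\frac12(X-\Theta_u)}{\sin\frac12(X-\Theta_s)}.$$

In the frozen field $h(0)$, this coordinate grows as $e^{\Lambda_0t}$ with $\Lambda_0=R\cos\Theta_s$.

On $[0,T/2]$, let $X$ solve Eq. (4), starting in $(\Theta_u-2\pi,\Theta_u)$ with coordinate $z$. The function $q=\cot\frac12(X-X_c)$ obeys the linear equation $\dot q=R(q\cos X_c-\sin X_c)$, with $q(0)=\tan\Theta_s-z/\cos\Theta_s$. Hence

$$q/M=-z/\cos\Theta_s+e^{-\Lambda_0t}\tan\Theta_s+o(1),$$

where the error is uniform in $t$ and independent of $z$. So $X-X_c$ and its $z$-derivatives are $O(1/M)$. At $T/2$ we obtain $M_*(X-X_c)=-2\cos\Theta_s/z+o(1)$.

On $[T/2,T]$, let $X$ be the solution for which $X(T)-2\pi n$ lies in $(\Theta_s,\Theta_s+2\pi)$ and has coordinate $z'$. Reflection sends $z$ to $1/z$. The same bounds therefore hold, and now $M_*(X-X_c)=2z'\cos\Theta_s+o(1)$ at $T/2$. Returning $X(T)$ to the starting interval removes $n+H(z')$ turns.

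(iii) *Matching.* Solve Eq. (10) with these two end values and a given bounded $w(0)$, allowing $X$ to jump at $T/2$. For $\eta=0$ and $E=E_n$, the solution consists of the orbit just described and the solution of

$$\dot w^0=-\kappa[Lw^0+g(X)],\qquad g(X)=c\sin X+s\cos X.$$

The linearization about this solution is triangular. Its $w$ part contracts. Its $X$ part propagates from $t'$ to $t$, toward $T/2$, with the factor

$$\frac{M(t')}{M(t)}\Big[1+O\big(e^{-a\min(t',T-t')}\big)\Big].$$

Its inverse thus has supremum norm at most $e^{o(T)}$. The contraction mapping theorem gives a solution whenever $\eta$ and $|E-E_n|$ are at most $M_*^{-1/2}$. Repeated differentiation bounds its derivatives of any fixed order, in the data, $\eta$ and $E$, by $e^{o(T)}$.

Now let $|E-E_n|\le e^{o(T)}/M_*$. Expand the jump to first order in $\eta$ and $E-E_n$, and multiply by $M_*$. The jump vanishes when

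$$2\cos\Theta_s\Big(z'+\frac1z\Big)=\int_0^TM\Big[E-E_n+\eta\langle s\sin X_c-c\cos X_c,w^0\rangle\Big]dt+o(1). \tag{13}$$

The second-order terms contribute $e^{o(T)}/M_*$. Replacing $X$ by $X_c$ in the first-order terms costs $e^{o(T)}M_*^{-1}\int_0^{T/2}Me^{-at}dt$, which is exponentially small by Eq. (12). Both estimates also hold for derivatives. In addition, $w(T)-w^0(T)$ is at most $\eta e^{o(T)}$, which is negligible compared with $\kappa$.

(iv) *The deformation.* Write $w^0=w_c+\kappa\tilde w$, where $w_c$ is the solution driven by $g(X_c)$ with $w_c(T)=w_c(0)$. The difference $g(X)-g(X_c)$ decays exponentially away from $t=0$ and $t=T$. By dominated convergence, for $0<x<1$,

$$\tilde w(xT)=e^{-\tau Lx}[\tilde w(0)-G_+(z)]+o(1),$$

$$\tilde w(T)=e^{-\tau L}[\tilde w(0)-G_+(z)]-G_-(z')+o(1).$$

Here $G_+=\int_0^\infty[g-g(\Theta_s)]\,dt$ and $G_-=\int_{-\infty}^0[g-g(\Theta_u)]\,dt$, taken along the frozen-field orbit through the indicated point.

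On that orbit $R\sin X=h(0)-\dot X$ and $R\cos X=-d\ln|\dot X|/dt$. Moreover $|\dot X|\sim2\Lambda_0\cos\Theta_s\,|ze^{\Lambda_0t}|^{\mp1}$ as $t\to\pm\infty$. The integrals are therefore elementary:

$$G_+(z)+G_-(z)=\frac2R\Big[s\ln|z|-\pi cH(z)+\tfrac12c(\Theta_u-\Theta_s)\Big].$$

Define $y$ by $\tilde w(0)-G_+(z)=2(y+y_0)/R$, where $(1-e^{-\tau L})y_0=-\frac12c(\Theta_u-\Theta_s)$. This gives the second equation in (11).

(v) *The integral in Eq. (13).* Direct differentiation gives

$$\dot M=RM\cos X_c,\qquad \frac{d}{dt}(M\cos X_c)=RM-hM\sin X_c,$$

$$\frac d{dt}(hM-RM\sin X_c)=\dot hM.$$

Let $\nu$ be a weak limit, in the variable $x=t/T$, of the probability measures $M\,dt/h\mathcal M$. By Eq. (12), it is supported on $\{h\ge R\}$. Integrate the three identities against smooth functions of $x$. They give, in turn,

$$\frac{M\cos X_c\,dt}{\mathcal M}\to0,\qquad \frac{M\sin X_c\,dt}{\mathcal M}\to R\nu,\qquad \partial_x[(h^2-R^2)\nu]=h\,h_x\,\nu.$$

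The last equation fixes the stated density on $\{h>R\}$. It also excludes atoms at $h=R$, where $h_x\ne0$. So the limit $\nu$ is unique.

Since $\eta\kappa=\epsilon$, the contribution of $\tilde w$ to Eq. (13) is $2\Gamma\cos\Theta_s\langle\ell,y+y_0\rangle+o(1)$. Collect all terms independent of $y$ into $2\mu\cos\Theta_s$. Bounded $\mu$ means $E-E_n=O(\eta)$, as assumed in (iii). Solving for $z'$ by the implicit function theorem gives the first equation in (11). ∎

The logarithm in Eq. (11) measures the time spent near the top of the pinning barrier. During this time the CDW deforms so as to weaken its pinning, and the deformation survives into the next cycle.

*Proof of Theorem 3.* Each $P_j\ell$ is a positive multiple of $P_js$. Put $a_j=\Gamma\langle\ell,P_js\rangle\ge0$ and $\rho_j=e^{-\tau\lambda_j}$.

(a) Choose $\Gamma$ so that $\sum_ja_j=1$. The fixed points of Eq. (11) satisfy

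$$\mu=z+\frac1z+C\ln|z|-C'H(z),$$

where $C=\sum_ja_j/(1-\rho_j)$ and $C'=\pi\Gamma\langle\ell,(1-e^{-\tau L})^{-1}c\rangle$. As $\tau\to0$, we have $C\to\infty$ and $C'=O(C)$. Any multiplier $\zeta$ with $|\zeta|\ge1$ must solve

$$1-\frac1{\zeta z^2}+\frac1z\sum_j\frac{a_j}{\zeta-\rho_j}=0. \tag{14}$$

For $z\le-C-1$, the last two terms have total modulus at most $z^{-2}+C/|z|<1$. These fixed points are stable. They carry the current $n\omega$ and exist for all $\mu$ up to $C\ln C-O(C)$.

For $z\ge2$, use $\operatorname{Re}(\zeta-\rho_j)^{-1}\ge-1/(1+\rho_j)\ge-1$. The real part of the left side of Eq. (14) is then at least $1/4$, so these fixed points are stable too. They carry the current $(n+1)\omega$ and exist for all $\mu\ge\frac52+C\ln2-C'$, a bound that is $O(C)$.

The two ranges overlap for small $\tau$. By the Lemma, both stable states persist on an interval of $E$ for large $T$.

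(b) Choose $\Gamma$ so that $\sum_ja_j=b$, with $b$ large. In the region $z>0$, substitute

$$z=\frac1b\Big(1+\frac{2\xi}{b^2}\Big),\qquad Y=y+s\ln z-\pi c.$$

The function $1/z+b\ln z$ has a nondegenerate minimum at $z=1/b$. Expanding there turns Eq. (11) into

$$\xi'=p-\xi^2+O(b^{-2})+\tfrac12b^3\Gamma\langle\ell,Y\rangle,\qquad Y'=e^{-\tau L}(Y-s\ln z+\pi c),$$

where $p$ is an increasing affine function of $\mu$.

At fixed $b$, the condition $\sum_ja_j=b$ keeps $\Gamma|\ell|$ between two positive constants independent of $\tau$. Rotate and rescale $Y$ so that the coupling term becomes $Y_1/10$. Take $b$ large, then $\tau$ large, then $T$ large. On the box $|\xi|\le1.7$, $|Y|\le1$, the period map is then as close as we wish, in $C^3$ jointly with $p$, to

$$(\xi,Y)\mapsto(p-\xi^2+Y_1/10,\ 0). \tag{15}$$

The quadratic map $f_p(\xi)=p-\xi^2$ has superstable orbits of periods $1,2,\dots,2^l$ at increasing values of $p$ below $1.41$. These persist under the perturbation.

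For chaos we use a theorem of Wang and Young [12]. Let $F_p$ be a $C^3$ family of maps from such a box into its interval factor, and let $f_p=F_p(\cdot,0)$. Suppose that at some $p_*$:

- $f_{p_*}$ is a Misiurewicz map;
- as $p$ varies, the critical value crosses the continuation of its itinerary transversally;
- $\partial_YF\ne0$ at the critical point.

Then every family of embeddings of the box into itself that is sufficiently $C^3$-close to $(F_p,0)$ has an SRB measure with a positive Lyapunov exponent, for a set of $p$ of positive measure.

Take $p_*\approx1.544$, the real root of $p^3-2p^2+2p-2$. This polynomial expresses the condition that the critical orbit lands, after three iterations, on the repelling fixed point $p^2-p$. Together with the negative Schwarzian derivative, this gives the Misiurewicz property. The root is simple, which is the transversality condition.

The third condition is clear from Eq. (15). Near $p_*$ the box maps into its interior. The period map is an embedding because it comes from a flow. The theorem therefore applies.

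All these orbits remain in $z>0$, so their current is exactly $(n+1)\omega$. ∎

Related routes to strange attractors are known for forced relaxation oscillators and forced homoclinic loops [13]. In the present model the fold is produced by the delayed elastic response of the CDW.

Finally, we note the limits of these results. The estimates are not uniform in $N$. They describe weakly deformed states and do not cover the particular parameters simulated by MCL, where $\gamma$ is of order one. The intervals of $E$ in Theorem 3 have widths of order $1/\gamma$, the scale of the gap between steps, so a numerical sweep could easily miss them. The chaos constructed here occurs in non-switching samples, whereas that of Ref. [2] was observed in switching samples. We have not settled that case.

In summary, hysteresis at the edge of a harmonic step is governed by how the rigid edge moves with the pinning amplitude. This yields the observed asymmetry and, at high frequency, the values $\alpha=1$ and $\lambda=3$. At low frequency the model reduces to an explicit map. For almost every realization of the disorder, this map gives overlapping steps and phase-locked chaos at parameters where the dc response has no hysteresis.

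---

[1] M. J. Higgins, A. A. Middleton, and S. Bhattacharya, Phys. Rev. Lett. **70**, 3784 (1993).

[2] R. P. Hall, M. Sherwin, and A. Zettl, Phys. Rev. B **29**, 7076 (1984); J. Levy, M. S. Sherwin, and J. Theiler, Phys. Rev. B **48**, 7857 (1993).

[3] H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978); P. A. Lee and T. M. Rice, Phys. Rev. B **19**, 3970 (1979).

[4] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[5] P. B. Littlewood, Solid State Commun. **65**, 1347 (1988); J. Levy, M. S. Sherwin, F. F. Abraham, and K. Wiesenfeld, Phys. Rev. Lett. **68**, 2968 (1992).

[6] A. Montakhab, J. M. Carlson, and J. Levy, arXiv:cond-mat/9402057.

[7] M. C. Marchetti, A. A. Middleton, and T. Prellberg, Phys. Rev. Lett. **85**, 1104 (2000); P. Le Doussal, M. C. Marchetti, and K. J. Wiese, arXiv:0801.0137.

[8] M. J. Renne and D. Polder, Rev. Phys. Appl. **9**, 25 (1974); V. M. Buchstaber, O. V. Karpov, and S. I. Tertychniy, Theor. Math. Phys. **162**, 211 (2010).

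[9] A. Klimenko and O. Romaskevich, arXiv:1305.6746.

[10] J. Guckenheimer and Yu. Ilyashenko, Moscow Math. J. **1**, 27 (2001); V. Kleptsyn, O. Romaskevich, and I. Schurov, arXiv:1305.6755; A. Glutsyuk, arXiv:2607.26158; A. Alexandrov, arXiv:2608.00579.

[11] X.-B. Lin, Proc. R. Soc. Edinburgh A **116**, 295 (1990).

[12] Q. Wang and L.-S. Young, Ann. of Math. **167**, 349 (2008).

[13] J. Guckenheimer, M. Wechselberger, and L.-S. Young, Nonlinearity **19**, 701 (2006); Q. Wang and W. Ott, Commun. Pure Appl. Math. **64**, 1439 (2011).
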